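\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\zt}{\bz_2}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Fill}{\operatorname{fill}}
\newcommand{\Cofill}{\operatorname{cofill}}
\newcommand{\Sq}{\operatorname{Sq}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Odd dashings in all dimensions]{Odd dashings of Adinkras in all dimensions: existence, classification and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd dashings of an Adinkra are governed by its cubical cohomology in degrees one and two. We extend the existence and classification theorems to dashings of faces of any dimension $p$, and make them quantitative. On the quotient of a cube by a code of dimension $k$, a dashing can be made odd at a cost of $O_k((p+1)^k)$ changes per defect, provided an odd dashing exists. Some Adinkras require $(p+1)^{\log_2(k+1)}/(k+1)$ changes per defect. With a dual estimate, this answers the local testability questions of Leverrier, Londe and Z\'emor for hemicubic codes. We also compute the integral cubical cohomology of every Adinkra.
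\end{abstract}

\maketitle

\section{Introduction}

Many off-shell representations of supersymmetry in one dimension can be drawn as graphs, which Faux and Gates named Adinkras \cite{FG}. The signs in the transformation rules appear as dashes on edges, and the anticommutation of the supercharges becomes a parity condition on squares. Doran, Iga and Landweber \cite{DIL} read this condition as an equation in cubical cohomology. They showed that it is solvable exactly when a class in $H^2$ vanishes, and that its solutions are classified by $H^1$, which they computed. The solutions were also counted by Zhang \cite{Zhang}.

In this paper we study the same equation in every degree, and we ask how close an approximate solution must be to an exact one.

\subsection{Adinkras and dashings}
The edge-colored graph of a connected Adinkra with $N$ colors is the quotient of the graph of the cube $I^N=[0,1]^N$ by a doubly even code $C$, and every doubly even code occurs \cite{DFG}. We write $A=I^N/C$, keep the faces of all dimensions, and allow $C$ to be any binary linear code unless we say otherwise. The arrows of an Adinkra play no part here.

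A {\em $p$-dashing} marks each $p$-face of $A$ as solid or dashed. A $(p+1)$-face is a {\em defect} if an even number of its facets, counted with multiplicity, are dashed. The dashing is {\em odd} if it has no defects. Thus an odd $0$-dashing is a division of the vertices into bosons and fermions, and an odd $1$-dashing is an odd dashing in the usual sense.

\subsection{Purpose of this paper}
Let $C$ have dimension $k$. We first give a polynomial criterion for the existence of an odd $p$-dashing, and a complete invariant of such dashings (Theorem~\ref{thm:dash}). Along the way we find the integral cohomology of $A$ for every even code (Theorem~\ref{thm:integral}).

Our main results concern the number $\Cofill_p(C)$ of changes per defect needed to make a $p$-dashing odd, and a dual constant $\Fill_p(C)$ for chains. Theorem~\ref{thm:upper} shows, for all codes and all $p$, that
\[
\Cofill_p(C)=O_k\bigl((p+1)^k\bigr),\qquad \Fill_p(C)=O_k\bigl(N(p+1)^{2^k-1}\bigr).
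\]
Theorem~\ref{thm:lower} gives, for every $k\ge1$ and infinitely many $p$, an Adinkra with
\[
\Cofill_p(C)\ge \frac{(p+1)^{\log_2(k+1)}}{k+1}.
\]
For the usual dashings of an Adinkra, $k+1$ changes per defect suffice (Proposition~\ref{prop:edges}).

The closest earlier work is that of Leverrier, Londe and Z\'emor \cite{LLZ}, who use the same complexes to build quantum codes. They compute the mod $2$ homology for $p\le\dmin-2$, where $\dmin$ is the least nonzero weight in $C$. For the repetition code they bound both constants linearly in $N$. Beyond $k=1$ their estimate is of order $p!$ and covers only one of the two constants. They ask whether the constants for the repetition code are in fact bounded, and whether local testability persists for other codes. In Section~\ref{sec:codes} we show that the first answer is no, and that the second is yes for every fixed $k$ and no in general.

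One ingredient is already known in another language. The mod $2$ cohomology of $A$ is the Bredon homology of a representation sphere, which was computed by Holler and Kriz \cite{HK} and by Hausmann and Schwede \cite{HS}. We give a short proof in the form that we need, and explain the translation after Theorem~\ref{thm:mod2}.

\subsection{Review of codes}
A code is a subspace $C\subseteq\zt^N$. It is {\em even} if all its weights are even, and {\em doubly even} if they are multiples of $4$. We write $[N]=\{1,\dots,N\}$ and identify words with their supports.

Fix a basis $c_1,\dots,c_k$ of $C$, with dual basis $y_1,\dots,y_k$. The {\em column} of the color $j$ is the $j$th coordinate function on $C$, namely $x_j=\sum_i c_{ij}y_i$. We regard it as an element of the polynomial ring $\zt[y_1,\dots,y_k]$. For $J\subseteq[N]$ put $x_J=\prod_{j\in J}x_j$, and let
\[
\cp^p(C)=\operatorname{span}\{x_J : \#J=p\}.
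\]

Deleting the first coordinate from all codewords gives the {\em punctured} code $C'$. Deleting it from the codewords with $x_1=0$ gives the {\em shortened} code $C''$. The corresponding quotients $A'$ and $A''$ have colors $2,\dots,N$.

\section{Cubes}

Coefficients are in $\zt$, except in Section~\ref{sec:integral}. A face of $I^N$ is a string in $\{0,*,1\}^N$, and its {\em type} is the set of positions of its stars. The reflection $\rho_j$ exchanges $0$ and $1$ in position $j$, and $\rho_v=\prod_{j\in v}\rho_j$ for a word $v$.

As in \cite{DIL}, a face of $A$ is a $C$-orbit of faces of $I^N$, and the chain complex $C_*(A)$ has these orbits as a basis, with the induced boundary $\partial$. Its dual $(C^*(A),d)$ is the complex of $C$-invariant cochains on $I^N$. Cohomology always refers to this complex, and not to the orbit space, which is contractible. The reflections act on $C_*(A)$, and they are transitive on the faces of each type.

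The chain complex of the interval has basis $[0],[1],[*]$. It is a commutative differential graded algebra with unit $[0]$, in which $\rho=[1]$ and $\xi=[*]$ satisfy
\[
\rho^2=1,\qquad \rho\xi=\xi,\qquad \xi^2=0,\qquad\partial\xi=1+\rho .
\]
So $C_*(I^N)$ is such an algebra too, with generators $\rho_j$ and $\xi_j$. Multiplication by $\rho_j$ is the reflection of that name, and $C_*(A)$ is the quotient by the ideal generated by the $1+\rho_c$ with $c\in C$.

Let $v=\{j_1<\dots<j_r\}$ be a word. The edges $f_i=\rho_{j_1}\cdots\rho_{j_{i-1}}\xi_{j_i}$ form a path from $0$ to $v$. Define $P_v^{(n)}$ to be the $n$th elementary symmetric polynomial in $f_1,\dots,f_r$. It contains exactly one face of each type $J\subseteq v$ with $\#J=n$. Since $f_i\,\partial f_i=0$ and $\sum_i\partial f_i=1+\rho_v$, the Leibniz rule gives
\begin{equation}\label{eq:P}
\partial P_v^{(n)}=(1+\rho_v)P_v^{(n-1)}.
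\end{equation}
In particular $P_c^{(n)}$ is a cycle of $A$ when $c\in C$.

Let $\epsilon_J$ be the cochain that equals $1$ exactly on the faces of type $J$. It is a cocycle, because opposite facets have the same type. The paths $P_c^{(1)}$ and the cocycles $\epsilon_{\{j\}}$ are those of \cite{DIL}, and explicit cycles and cocycles of higher degree are also used in \cite{LLZ}.

\section{The cohomology of a quotient of a cube}

\subsection{Coefficients modulo $2$}
\begin{definition}
For $\mu\in C^p(A)$, let
\[
s(\mu)=\sum_{n_1+\dots+n_k=p}\mu\bigl(P_{c_1}^{(n_1)}\cdots P_{c_k}^{(n_k)}\bigr)\,y_1^{n_1}\cdots y_k^{n_k}.
\]
\end{definition}

Products of cycles are cycles, so $s$ vanishes on coboundaries. Write $b_p(C)=\dim H^p(A)$.

\begin{theorem}\label{thm:mod2}
We have $s(\epsilon_J)=x_J$, and $s$ induces an isomorphism $H^p(A)\cong\cp^p(C)$ for every $p$. If $x_1\ne0$, then $H_p(A'')\to H_p(A)$ is injective, and there is an exact sequence
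\begin{equation}\label{eq:ses}
0\longrightarrow\cp^{p-1}(C')\xrightarrow{\ x_1\ }\cp^p(C)\longrightarrow\cp^p(C'')\longrightarrow0.
\end{equation}
\end{theorem}

\begin{proof}
The value of $\epsilon_J$ on a chain is the coefficient of $\prod_{j\in J}\xi_j$ after all the $\rho_j$ are set to $1$. This substitution sends $\prod_i\sum_n P_{c_i}^{(n)}y_i^n$ to
\[
\prod_{i,j}(1+c_{ij}y_i\xi_j)=\prod_j(1+x_j\xi_j).
\]
Hence $s(\epsilon_J)=x_J$. So $s(H^p(A))$ contains $\cp^p(C)$, and for the isomorphism it suffices to prove $b_p(C)=\dim\cp^p(C)$. We use induction on $N$, the case $N=0$ being clear.

If $x_1=0$, then $C_*(A)=C_*(I)\otimes C_*(A')$, and both numbers are the same for $C$ as for $C'$.

Suppose $x_1\neq0$. A face of $A$ whose first entry is not a star has a representative beginning with $0$, unique up to $C''$. These faces therefore span a subcomplex $C_*(A'')$, and the quotient complex is $C_{*-1}(A')$. On the polynomial side, setting $x_1=0$ maps $\cp^p(C)$ onto $\cp^p(C'')$, with kernel containing $x_1\cp^{p-1}(C')$. The long exact sequence and the induction hypothesis give
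\begin{align*}
b_p(C)&\le b_p(C'')+b_{p-1}(C')\\
&=\dim\cp^p(C'')+\dim\cp^{p-1}(C')\le\dim\cp^p(C)\le b_p(C).
\end{align*}
So equality holds throughout. In particular the connecting maps vanish and (\ref{eq:ses}) is exact.
\end{proof}

Remark: The cochains of $I^N$ are the reduced chains of the sphere $\mathbb R^N\cup\{\infty\}$, divided into orthants. So $H^p(A)$ is the reduced Bredon homology of this $C$-sphere in degree $N-p$, with constant coefficients. Its dimension is given by \cite[Theorem 5]{HK}, and the induction above is essentially the one in \cite{HS}.

The spaces $\cp^p(C)$ are familiar in matroid theory. By results proved over any field in \cite{Berget}, the first of them due to Wagner,
\begin{equation}\label{eq:tutte}
\sum_p b_p(C)\,t^p=t^{N-k}\,T(1+t,1/t),
\end{equation}
where $T$ is the Tutte polynomial of the columns, and for $k\ge1$ the equality $b_p(C)=\binom{p+k-1}{p}$ holds exactly when $p\le\dmin$.

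\subsection{Integer coefficients}\label{sec:integral}
Let $C$ be even, and let $C^*(A;\bz)$ be the complex of $C$-invariant oriented cellular cochains on $I^N$. A codeword that fixes a face is contained in its type, and it preserves the orientation because its weight is even. So this complex is free, with one generator for each face of $A$, and it reduces modulo $2$ to $C^*(A)$.

\begin{theorem}\label{thm:integral}
If $C$ is even, then $H^0(A;\bz)=\bz$, and for $p\ge0$,
\[
H^{p+1}(A;\bz)\cong\zt^{\,r_p},\qquad r_p=\sum_{i=1}^p(-1)^{p-i}\,b_i(C).
\]
\end{theorem}

\begin{proof}
The statement about $H^0$ is clear. An invariant cocycle of positive degree is $d\nu$ for some cochain $\nu$ on the cube, and summing $\nu$ over $C$ shows that $2^k$ kills its class. We will show that the Bockstein homomorphism is exact in positive degrees. This excludes cyclic summands of order $4$ or more \cite[Section 3.E]{Hatcher}. The universal coefficient theorem then gives $r_0=0$ and $b_p=r_{p-1}+r_p$ for $p\ge1$, which is the formula.

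On the interval, let $\phi$ be the $0$-cochain with values $-1$ and $1$ at $0$ and $1$, and let $\psi$ be dual to the edge. Both change sign under reflection, and $d\phi=2\psi$. Let $\tilde\epsilon_J$ be the tensor product with $\psi$ in the positions of $J$ and $\phi$ elsewhere. It lifts $\epsilon_J$, it is invariant because $C$ is even, and $d\tilde\epsilon_J=2\sum_{j\notin J}\pm\tilde\epsilon_{J\cup\{j\}}$. So the Bockstein acts on $\cp^*(C)$ by
\[
Dx_J=x_J\sum_{j\notin J}x_j.
\]

This formula defines a differential on $\cp^*(C)$ for every code, even or not. Indeed $D=\Sq^1+\ell$, where $\ell=\sum_jx_j$ and $\Sq^1$ is the derivation that squares linear forms. We claim that the cohomology of $D$ is $\zt$ in degree $0$ when $\ell=0$, that is, when $C$ is even, and that it is zero otherwise.

We use induction on $N$. The case $N=0$ is clear, and if $x_1=0$ the complex is that of $C'$. If $x_1\ne0$, then (\ref{eq:ses}) is an exact sequence of complexes. The code $C'$ is even exactly when $\ell=x_1$, and $C''$ is even exactly when $\ell\in\{0,x_1\}$. This proves the claim unless $\ell=x_1$. In that case $D1=x_1$, so the connecting map is an isomorphism between the two copies of $\zt$, and the middle complex is exact.
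\end{proof}

\begin{example}\label{ex:e8}
The extended Hamming code $e_8$ has Tutte polynomial
\[
T(x,y)=x^4+4x^3+10x^2+6x+14xy+6y+10y^2+4y^3+y^4.
\]
By (\ref{eq:tutte}), the numbers $b_0,\dots,b_8$ are $1,4,10,20,35,42,28,8,1$. The integral groups in degrees $1,\dots,8$ are elementary abelian of ranks $0,4,6,14,21,21,7,1$.
\end{example}

\section{Dashed faces}

A $p$-dashing is a cochain $\mu\in C^p(A)$. It is odd when $d\mu=\omega_{p+1}$, where $\omega_n=\sum_{\#J=n}\epsilon_J$. A {\em switch} adds a coboundary to $\mu$, and a {\em flip} adds one of the $\epsilon_J$. For $p=1$ these are the series of vertex switches and the edge sign flips of \cite{DIL}. Define polynomials $w_n$ of degree $n$ by
\[
\sum_n w_n=\prod_{j=1}^N(1+x_j).
\]

\begin{theorem}\label{thm:dash}
An odd $p$-dashing of $A$ exists if and only if the polynomial $w_{p+1}$ is zero. In that case the following hold.
\begin{enumerate}
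\item The map $s$ is a bijection from the odd $p$-dashings modulo switches to a coset of $\cp^p(C)$. Any two odd $p$-dashings are related by switches and flips.
\item If $\mu$ is odd, then $s(\mu\circ\rho_j)=s(\mu)+\sum x_J$, where the sum is over the sets $J$ with $\#J=p$ and $j\notin J$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $s(\omega_{p+1})=w_{p+1}$, and the odd dashings, if there are any, form a coset of the cocycles. So the criterion and (1) follow from Theorem~\ref{thm:mod2}. For (2), let $z$ be a $p$-cycle. Then $\partial(\xi_jz)=z+\rho_jz$, and so
\[
\mu(z)+\mu(\rho_jz)=\omega_{p+1}(\xi_jz)=\sum_{J\not\ni j}\epsilon_J(z).\qedhere
\]
\end{proof}

For $p=1$ and an even code, the sum in (2) is $x_j$. This is the rule of \cite{DIL} for changing the starting vertex.

Remark: It is asked in \cite{DIL} whether the resemblance to Stiefel--Whitney classes is a coincidence. The ring $\zt[y_1,\dots,y_k]$ is the cohomology of the group $C$, and $w_n$ is the $n$th Stiefel--Whitney class of the action of $C$ on $\mathbb R^N$ by sign changes. So the obstruction is a Stiefel--Whitney class in every degree. In degree two, related links with spin groups and spin structures appear in \cite{Wood,DIKM}.

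\begin{corollary}
The values of $p$ for which every doubly even code admits an odd $p$-dashing are $0,1,2,4$ and $8$.
\end{corollary}

\begin{proof}
An Adinkra has a bipartition and an odd dashing, so $w_1=w_2=0$. Wu's formula \cite[Problem 8-A]{MS} gives $\Sq^{i}w_{i+1}=\sum_{t=0}^{i}w_{i-t}w_{i+1+t}$. Taking $i=1,2,4$ in turn, we get $w_3=w_5=w_9=0$.

Every other positive integer $n$ is a sum of $4$'s, $6$'s and $7$'s. The corresponding direct sum of the doubly even codes $d_4$, $d_6$ and $e_7$ has length $n$ and no zero column. For this code $w_n=x_1\cdots x_n\neq0$.
\end{proof}

\section{Repairing a dashing}

For a chain $z$, let $|z|$ be the number of faces in it. For a $p$-cochain $\mu$, let $\alpha_J(\mu)$ be the fraction of the faces of type $J$ on which $\mu=1$, and put
\[
|\mu|=2^{N-k-p}\sum_{\#J=p}\alpha_J(\mu).
\]
If $p<\dmin$, this is the number of dashed faces. In general it weights each face by the reciprocal of the order of its stabilizer in $C$.

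\begin{definition}
Let $\Cofill_p(C)$ be the least $K$ such that every coboundary $\beta\in C^{p+1}(A)$ is $d\mu$ for some $\mu$ with $|\mu|\le K|\beta|$. Let $\Fill_p(C)$ be the least $K$ such that every boundary $z\in C_p(A)$ is $\partial u$ for some $u$ with $|u|\le K|z|$.
\end{definition}

The defects of a $p$-dashing $\mu$ form the cochain $d\mu+\omega_{p+1}$. When odd $p$-dashings exist, the cochains of this form are exactly the coboundaries. So $\Cofill_p(C)$ is then the worst-case number of changes per defect.

We will construct one linear operator that fills all boundaries, and average it over the symmetries of $A$. Such averaging is a standard method in coboundary expansion \cite{Gromov}. The difficulty is to keep the operator small. Our first lemma controls which types occur in a filling, and our second controls how many faces of each type occur.

\subsection{Controlling the types}
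Call a color $t\in J$ {\em redundant in $J$} if $x_t$ lies in the span of the $x_i$ with $i<t$ and $i\notin J$.

\begin{lemma}\label{lem:types}
There is a linear map $L\colon C_*(A)\to C_{*+1}(A)$ with $\partial Lz=z$ for every boundary $z$, and with the following properties. Write $J\to S$ if a face of type $S$ occurs in $L\sigma$ for some face $\sigma$ of type $J$.
\begin{enumerate}
\item If $J\to S$, then $\#(S\cap[t,N])\ge\#(J\cap[t,N])$ for all $t$.
\item If $J\to S$ and $t$ is redundant in $J$, then $S\cap[t,N]=J\cap[t,N]$ and $t$ is redundant in $S$.
\item If $\#S=p+1$, there are at most $\binom{p+k}{k}$ types $J$ with $J\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $L$ and prove (1) and (2) by induction on $N$, taking $L=0$ for $N=0$. Let $L'$ and $L''$ be the maps for $A'$ and $A''$.

Case 1: $x_1=0$. For $z=[0]\otimes z_0+[1]\otimes z_1+[*]\otimes z_*$, put
\[
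Lz=[*]\otimes z_1+[0]\otimes L'(z_0+z_1).
\]
If $z$ is a boundary, then $z_*=\partial z_1$ and $z_0+z_1$ is a boundary of $A'$, so $\partial Lz=z$. If $J\to S$, then $1\notin J$, and either $S=J\cup\{1\}$ or $J\to S$ for $L'$. The column $x_1=0$ affects no span, so (1) and (2) hold.

Case 2: $x_1\ne0$. As in the proof of Theorem~\ref{thm:mod2}, write a $p$-chain as $z=(z'',z')$, with $z''\in C_p(A'')$ and $z'\in C_{p-1}(A')$. Then
\[
\partial z=(\partial z''+\theta z',\ \partial z'),
\]
where $\theta$ takes the two facets in direction $1$. It preserves types in $\{2,\dots,N\}$. Put
\[
Lz=\bigl(L''(z''+\theta L'z'),\ L'z'\bigr).
\]
If $z$ is a boundary, then so is $z'$, and $z+\partial(0,L'z')=(z''+\theta L'z',0)$ is a boundary of $A$. It is a boundary of $A''$ by the injectivity in Theorem~\ref{thm:mod2}. Hence $\partial Lz=z$.

Let $J\to S$. If $1\notin J$, then $J\to S$ for $L''$. If $1\in J$, then $J\setminus\{1\}\to S_1$ for $L'$, for some $S_1$, and either $S=\{1\}\cup S_1$ or $S_1\to S$ for $L''$. Thus (1) follows by induction for $t\ge2$, and it holds for $t=1$ because $\#S=\#J+1$. Property (2) follows by induction from four observations, where $U\subseteq\{2,\dots,N\}$:
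\begin{itemize}
\item the color $1$ is never redundant;
\item $t$ is redundant in $\{1\}\cup U$ for $C$ if and only if it is redundant in $U$ for $C'$;
\item $t$ is redundant in $U$ for $C$ if and only if it is redundant in $U$ for $C''$;
\item if $t$ is redundant in $U$ for $C'$, then it is redundant in $U$ for $C''$.
\end{itemize}

It remains to prove (3). The number of $i$-element sets with no redundant color obeys the same recursion as $b_i(C)$. This follows from the observations above when $x_1\ne0$, and when $x_1=0$ such sets omit $1$. So this number is $b_i(C)$. If $J\to S$, let $J_0$ be the part of $J$ before its first redundant color, or all of $J$ if there is none. Then $J_0$ has no redundant color, and by (2) the rest of $J$ consists of the $p-\#J_0$ largest elements of $S$. So there are at most $b_0+\dots+b_p$ choices of $J$. By Theorem~\ref{thm:mod2}, this is at most the dimension $\binom{p+k}{k}$ of the space of polynomials of degree at most $p$.
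\end{proof}

\subsection{Controlling the multiplicities}
On $I^n$, let $\tau=\rho_1\cdots\rho_n$ and $q_n^i=P_{[n]}^{(i)}$, with $q_n^{-1}=0$. By (\ref{eq:P}), the chains $q_n^i$ and $\tau q_n^i$ for $0\le i\le n$ span a subcomplex $W_n$. They form a basis of it, apart from the coincidence $\tau q_n^n=q_n^n$.

\begin{lemma}\label{lem:block}
There are a projection $\pi\colon C_*(I^n)\to W_n$ and a linear map $h$ of degree $1$, both commuting with $\tau$, such that $\partial h+h\partial=1+\pi$. For a face $\sigma$ of type $J$ they satisfy:
\begin{enumerate}
\item If $J=[i]$, then $\pi\sigma$ is $q_n^i$ or $\tau q_n^i$. If $J$ is not of this form, then $\pi\sigma=0$.
\item The chain $h\sigma$ has at most one face of each type $S$. If it has one, then $J$ is the union of $[i]$ and the $\#J-i$ largest elements of $S$, for some $0\le i\le\#J$.
\end{enumerate}
In particular, each type $S$ arises in (2) from at most $\#S$ types $J$.
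\end{lemma}

\begin{proof}
For $n=1$ take $\pi=1$ and $h=0$. For $n>1$ write $q^i=q_{n-1}^i$, so that
\[
q_n^i=q^i\otimes[0]+\tau q^{i-1}\otimes[*].
\]
Define $\eta$ on $W_{n-1}\otimes C_*(I)$ by
\[
\eta(q^i\otimes[1])=q^i\otimes[*],\qquad \eta(\tau q^i\otimes[0])=\tau q^i\otimes[*]\qquad(i<n-1),
\]
and let it vanish on the other basis elements. It commutes with $\tau\otimes\rho$. Put $\kappa=1+\partial\eta+\eta\partial$. Using $\partial q^i=q^{i-1}+\tau q^{i-1}$, we find for $i<n-1$ that
\[
\kappa(q^i\otimes[0])=\kappa(q^i\otimes[1])=q_n^i,\qquad \kappa(q^i\otimes[*])=0,
\]
and in the top degree that
\[
\kappa(q^{n-1}\otimes[0])=q_n^{n-1},\qquad\kappa(q^{n-1}\otimes[*])=q_n^n.
\]
The other values follow by symmetry. Thus $\kappa$ is a projection onto $W_n$. Set
\[
\pi_n=\kappa\,(\pi_{n-1}\otimes1),\qquad h_n=h_{n-1}\otimes1+\eta\,(\pi_{n-1}\otimes1).
\]
Then $\pi_n$ is a projection onto $W_n$, we have $\partial h_n+h_n\partial=1+\pi_n$, and (1) follows from the values of $\kappa$.

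Each of the two terms of $h_n\sigma$ satisfies (2). The first does so by induction. The second vanishes unless $J=[i]$ with $i<n-1$, and then it is $0$, $q^i\otimes[*]$ or $\tau q^i\otimes[*]$. When the second term is nonzero, its types contain $n$ and those of the first term do not. So the sum satisfies (2).
\end{proof}

\subsection{The upper bound}
\begin{theorem}\label{thm:upper}
Let $C$ be a code of length $N\ge1$ and dimension $k$ with $m$ distinct columns, so that $m\le2^k$. For every $p\ge0$,
\begin{align*}
\Cofill_p(C)&\le 2(p+1)+2^{m-k+1}\binom{p+k}{k},\\
\Fill_p(C)&\le N+2^{m-k}\,N\binom{p+m}{m-1}.
\end{align*}
\end{theorem}

\begin{proof}
{\em Blocks and shapes.} Group the colors with equal columns into blocks $E_1,\dots,E_m$, of sizes $n_1,\dots,n_m$. Every codeword is a union of blocks. So $C$ has index $2^{m-k}$ in the group $\Gamma$ generated by the reflections $\rho_{E_l}$.

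The {\em shape} of a type $J$ is the vector $\ba$ with $a_l=\#(J\cap E_l)$. There are $\binom{\bn}{\ba}=\prod_l\binom{n_l}{a_l}$ types of shape $\ba$, and the chain
\begin{equation}\label{eq:qa}
q^{\ba}=\prod_l P_{E_l}^{(a_l)}
\end{equation}
has exactly one face of each. Let $J_\ba$ be the type made of the first $a_l$ colors of each block $E_l$.

Give the $i$th color of $E_l$ the weight $(n_l-i+1)/i$, and number all $N$ colors in order of nonincreasing weight. This respects the order within each block. Let $u(J)$ be the product of the weights of the colors in $J$. For $J$ of shape $\ba$ we have
\[
u(J)\le u(J_\ba)=\binom{\bn}{\ba}.
\]
Take $L$ from Lemma~\ref{lem:types} for this numbering. If $J\to S$, then by part (1) of that lemma the $i$th largest element of $S$ is at least the $i$th largest element of $J$, for $i\le\#J$. The one remaining element of $S$ has weight at most $N$. Therefore
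\begin{equation}\label{eq:weights}
J\to S\quad\Longrightarrow\quad u(S)\le N\,u(J).
\end{equation}

{\em The filling operator.} Apply Lemma~\ref{lem:block} to each factor of $C_*(I^N)=\bigotimes_lC_*(I^{E_l})$, and put
\[
\Pi=\pi\otimes\dots\otimes\pi,\qquad F_l=\pi\otimes\dots\otimes\pi\otimes h\otimes1\otimes\dots\otimes1,
\]
with $h$ in position $l$. These maps commute with $\Gamma$, so they descend to $C_*(A)$. The map $\Pi$ is an idempotent chain map, and $\sum_{l=1}^m(\partial F_l+F_l\partial)=1+\Pi$. Define
\[
F_0=\Pi L\Pi,\qquad F=F_0+F_1+\dots+F_m.
\]
If $z$ is a boundary, then so is $\Pi z$, and $\partial Fz=\Pi z+(z+\Pi z)=z$.

{\em Counting faces.} For $\#J=p$ and $\#S=p+1$, let $M_l(S,J)$ be the largest number of faces of type $S$ in $F_l\sigma$, as $\sigma$ runs over the faces of type $J$. Put $M=\sum_{l=0}^mM_l$.

Let $l\ge1$ and fix $S$. By Lemma~\ref{lem:block}, $M_l(S,J)\le1$. If it is nonzero, then the shape of $S$ is that of $J$ with $a_l$ increased by $1$. Moreover $J$ is an initial segment in the blocks before $E_l$, it agrees with $S$ in the blocks after $E_l$, and it has at most $\#(S\cap E_l)$ possible forms in $E_l$. So
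\begin{equation}\label{eq:Ml}
\sum_JM_l(S,J)\le\#(S\cap E_l)\qquad(l\ge1).
\end{equation}

The image of $\Pi$ in $C_*(A)$ is spanned by the chains $\gamma q^{\ba}$ with $\gamma\in\Gamma/C$. Hence $M_0(S,J)\le2^{m-k}$. Suppose $M_0(S,J)\neq0$, where $J$ has shape $\ba$ and $S$ has shape $\ba'$. Since $\Pi$ preserves shapes and kills all faces except those of the types $J_\ba$, we must have $J=J_\ba$, and $\tilde J\to J_{\ba'}$ for some type $\tilde J$ of shape $\ba$. Part (3) of Lemma~\ref{lem:types} and (\ref{eq:weights}) now give
\begin{equation}\label{eq:M0}
\sum_JM_0(S,J)\le2^{m-k}\binom{p+k}{k},\qquad
M_0(S,J)\ne0\ \Longrightarrow\ \binom{\bn}{\ba'}\le N\binom{\bn}{\ba}.
\end{equation}

{\em Cofilling.} Let $\beta=d\nu$, with $\nu\in C^p(A)$. For $v\in\zt^N$ put $\mu_v=\beta\circ\rho_vF\rho_v$. For any $(p+1)$-chain $c$,
\[
\mu_v(\partial c)=\nu(\partial\rho_vF\rho_v\partial c)=\nu(\partial c),
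\]
so $d\mu_v=\beta$. Choose $v$ and a face $\sigma$ of type $J$ independently and uniformly. Then $\rho_v\sigma$ is independent of $v$. Once $\rho_v\sigma$ is fixed, the outer $\rho_v$ carries each face of $F\rho_v\sigma$ to a uniformly distributed face of the same type. So the expected value of $\alpha_J(\mu_v)$ is at most $\sum_SM(S,J)\,\alpha_S(\beta)$. Summing over $J$, we find a $v$ with
\[
|\mu_v|\le2\,|\beta|\,\max_S\sum_JM(S,J).
\]
The first bound follows from (\ref{eq:Ml}) and (\ref{eq:M0}).

{\em Filling.} Let $z$ be a $p$-boundary, and let $g$ be a uniformly random permutation of the colors that preserves each block. It fixes every codeword, so it acts on $C_*(A)$, and $g^{-1}Fgz$ has boundary $z$. If $\sigma$ has shape $\ba$, the type of $g\sigma$ is uniform among the types of that shape. So the expected value of $|Fg\sigma|$ is at most
\[
\binom{\bn}{\ba}^{-1}\sum_{J\text{ of shape }\ba}\ \sum_SM(S,J).
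\]
By (\ref{eq:Ml}), the contribution of $M_l$ for $l\ge1$ is at most $(a_l+1)\binom{n_l}{a_l+1}/\binom{n_l}{a_l}=n_l-a_l$. These add up to $N-p$. In $M_0$ only $J=J_\ba$ occurs, and by (\ref{eq:M0}) each shape $\ba'$ contributes at most $2^{m-k}N$. There are at most $\binom{p+m}{m-1}$ shapes of size $p+1$. Summing over the faces of $z$ proves the second bound.
\end{proof}

\subsection{Dashed edges}
For $p=1$ the dependence on $k$ can be made linear. We use the known bound $\Cofill_p\le1$ for the cube itself (see \cite{Gromov,LLZ}). It also follows from the averaging above, applied to $L$ with $C=0$. In that case a type $S$ arises only from $J=S\setminus\{\min S\}$, at most once per face, and for only half of the faces of type $J$.

\begin{proposition}\label{prop:edges}
If $\dmin\ge3$, then $\Cofill_1(C)\le k+1$. In particular, a dashing of the edges of an Adinkra with $r$ defective squares can be made odd by changing at most $(k+1)r$ edges.
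\end{proposition}

\begin{proof}
Choose $k$ colors with independent columns, and let $B$ be the set of the other colors. The faces with types contained in $B$ form a cube $I^B$, which contains every vertex of $A$. Let $\beta=d\nu$, and use a subscript $B$ for restriction to this cube. Since $H^1(I^B)=0$, we can switch $\nu$ so that $|\nu_B|\le|\beta_B|$.

For $j\notin B$, let $\phi_j$ be the $0$-cochain on $I^B$ whose value at a vertex is the value of $\nu$ on the edge of color $j$ there. For an edge $\sigma$ of $I^B$,
\[
d\phi_j(\sigma)=\beta(\xi_j\sigma)+\nu(\sigma)+\nu(\rho_j\sigma).
\]
So $|d\phi_j|\le2|\beta_j|+2|\nu_B|$, where $\beta_j$ is the part of $\beta$ on squares with one color $j$ and one color in $B$. After flipping the color $j$ if necessary, we have $|\phi_j|\le|d\phi_j|$. Then $\nu$ has $|\phi_j|/2\le|\beta_j|+|\beta_B|$ dashed edges of color $j$. Adding over all colors gives $|\nu|\le(k+1)|\beta|$.
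\end{proof}

\section{Dashings that are hard to repair}

We now show that the exponent of $p$ in Theorem~\ref{thm:upper} must grow with $k$. The idea is to turn a repair into a division of polynomials, and to choose a sparse dividend with a dense quotient. The polynomial that we use is a familiar example in sparse factorization; see \cite{BSV}.

\begin{theorem}\label{thm:lower}
Let $n=p+1$ and $m\ge2$, and suppose that either $m=2$ or $n$ is a power of $2$. Divide the colors into $m$ blocks, each of size at least $n$. Let $C$ be the code of dimension $m-1$ whose words are the unions of an even number of blocks. Then
\[
\Cofill_p(C)\ge\frac{n^{\log_2m}}{m}.
\]
\end{theorem}

\begin{proof}
In $\zt[t_1,\dots,t_m]$ we have
\begin{equation}\label{eq:divide}
t_1^n+\dots+t_m^n=(t_1+\dots+t_m)\,Q,
\end{equation}
where $Q$ has exactly $n^{\log_2m}$ monomials. Indeed, if $m=2$, then $Q=\sum_{i=0}^{n-1}t_1^it_2^{n-1-i}$. If $n=2^r$, then $Q=\prod_{i=0}^{r-1}(t_1^{2^i}+\dots+t_m^{2^i})$, and its $m^r$ terms are distinct by the uniqueness of binary expansions.

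Choose an $n$-element subset $S_l$ of each block $E_l$, and put $\beta=\sum_l\epsilon_{S_l}$. All colors of $E_l$ have the same column $z_l$, and $\sum_lz_l=0$. So $s(\beta)=\sum_lz_l^n=0$ by (\ref{eq:divide}), and $\beta$ is a coboundary by Theorem~\ref{thm:mod2}. Its size is $|\beta|=m\,2^{N-k-n}$.

Suppose $d\mu=\beta$. Define shapes and the chains $q^\ba$ for these blocks as in (\ref{eq:qa}). The reflections $\rho_{E_l}$ all induce the same map $\tau$ on $C_*(A)$. For a word $v$, put
\[
Q_v=\sum_{a_1+\dots+a_m=p}\mu\bigl(\rho_v(1+\tau)q^\ba\bigr)\,t_1^{a_1}\cdots t_m^{a_m}.
\]
Let $\ba'$ be a shape of size $n$. By (\ref{eq:P}), $\partial q^{\ba'}$ is the sum of the chains $(1+\tau)q^\ba$ over the shapes $\ba$ obtained by lowering one entry of $\ba'$ by $1$. So the coefficient of $t^{\ba'}$ in $(t_1+\dots+t_m)Q_v$ is
\[
\mu(\partial\rho_vq^{\ba'})=\beta(\rho_vq^{\ba'}).
\]
The chain $\rho_vq^{\ba'}$ has one face of each type of shape $\ba'$. Hence this coefficient is $1$ exactly when $\ba'$ is the shape of some $S_l$. Comparing with (\ref{eq:divide}), we get $Q_v=Q$ for every $v$.

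Let $t^\ba$ be a monomial of $Q$. For every $v$, the chain $\rho_v(1+\tau)q^\ba$ contains a face on which $\mu=1$. This chain has at most two faces of each type of shape $\ba$, and no others. Averaging over $v$ gives
\[
\sum_{J\text{ of shape }\ba}\alpha_J(\mu)\ge\frac12.
\]
Adding over the monomials of $Q$, we obtain $|\mu|\ge2^{N-k-n}\,n^{\log_2m}$.
\end{proof}

\begin{example}\label{ex:hard}
Let every block have size $n=2^r$, with $r\ge1$, and let $p=n-1$. Then $N=mn$, $\dmin=2n$, and $C$ is doubly even. Also $\prod_j(1+x_j)=\prod_l(1+z_l^n)$, so $w_n=0$ and odd $p$-dashings exist. Thus this Adinkra has a $p$-dashing that needs at least $m^{r-1}=(n/2)^{\log_2m}$ changes per defect.

If $m\le n$ and $m\to\infty$, however slowly, this exceeds every fixed power of $N$. For $m=n$ it equals $N^{(\log_2N-2)/4}$.
\end{example}

Remark: For fixed $k$, the worst-case exponent of $p$ therefore lies between $\log_2(k+1)$ and $k$. It is $1$ for $k=1$, and we have not determined it for $k\ge2$. Nor do we know whether the constant in Proposition~\ref{prop:edges} must grow with $k$.

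\section{An application to hemicubic codes}\label{sec:codes}

For $1\le p\le\dmin-2$, the generalized hemicubic code of \cite{LLZ} has a qubit on each of the $\mathcal N=2^{N-k-p}\binom Np$ faces of $A$ of dimension $p$. Its checks are the faces of dimensions $p\pm1$. The number of checks is $\lambda\mathcal N$, where
\[
\lambda=\frac{N-p}{2(p+1)}+\frac{2p}{N-p+1},\qquad 1\le\lambda\le N.
\]
The hemicubic code itself is the case of the repetition code.

The {\em soundness} is the least ratio, over nonzero syndromes, of the fraction of checks violated to the fraction of qubits touched by a smallest error with that syndrome. The two kinds of errors have syndromes $d\mu$ and $\partial u$, so the soundness is
\[
\frac{1}{\lambda\,\max\{\Cofill_p(C),\,\Fill_{p-1}(C)\}}.
\]
The codes of \cite{LLZ} are called locally testable there on the strength of an inverse polylogarithmic bound for this quantity.

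\begin{corollary}
\begin{enumerate}
\item Fix $k\ge2$. For every code of dimension $k$ and every $1\le p\le\dmin-2$, the soundness is $\Omega_k\bigl((\log\mathcal N)^{-2^k-1}\bigr)$.
\item There are families with $k\to\infty$, as slowly as we wish, whose soundness is eventually smaller than every fixed power of $1/\log\mathcal N$.
\item For the repetition code and $p=\lfloor\alpha N\rfloor$, with $0<\alpha<1/2$ fixed, the soundness is $\Theta(1/\log\mathcal N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Theorem~\ref{thm:upper} bounds both constants by $O_k(N^{2^k})$. The three nonzero words of a two-dimensional subcode have total weight at most $2N$. So $p\le2N/3$ and $\log_2\mathcal N\ge N/3-k$.

Part (2) follows from Example~\ref{ex:hard}, since $\mathcal N\le3^N$.

In (3) we have $\lambda=\Theta(1)$ and $\log\mathcal N=\Theta(N)$. Both constants are $O(N)$, by \cite{LLZ} or by Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} with $m=2$ gives $\Cofill_p(C)\ge(p+1)/2$.
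\end{proof}

In particular, the bound $\Cofill_p\le p+1$ of \cite{LLZ} for the repetition code is sharp to within a factor of $2$ whenever $N\ge2(p+1)$, and the constant soundness suggested there does not hold.

These statements concern quotients of a single cube. Quantum locally testable codes with much better parameters have been built from other cubical complexes, with local coefficient systems \cite{DLV,GJ}.

\begin{thebibliography}{99}
\bibitem{Berget} A.~Berget, Products of linear forms and Tutte polynomials, {\em European J. Combin.} 31 (2010); arXiv:0906.4774.

\bibitem{BSV} V.~Bhargava, S.~Saraf and I.~Volkovich, Deterministic factorization of sparse polynomials with bounded individual degree, {\em J. ACM} 67 (2020).

\bibitem{DLV} I.~Dinur, T.-C.~Lin and T.~Vidick, Expansion of higher-dimensional cubical complexes with application to quantum locally testable codes, arXiv:2402.07476.

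\bibitem{DFG} C.~F.~Doran, M.~G.~Faux, S.~J.~Gates, Jr., T.~H\"ubsch, K.~M.~Iga, G.~D.~Landweber and R.~L.~Miller, Topology types of Adinkras and the corresponding representations of $N$-extended supersymmetry, arXiv:0806.0050.

\bibitem{DIKM} C.~F.~Doran, K.~M.~Iga, J.~Kostiuk and S.~M\'endez-Diez, Geometrization of $N$-extended 1-dimensional supersymmetry algebras, II, {\em Adv. Theor. Math. Phys.} 22 (2018).

\bibitem{DIL} C.~F.~Doran, K.~M.~Iga and G.~D.~Landweber, An application of cubical cohomology to Adinkras and supersymmetry representations, {\em Ann. Inst. Henri Poincar\'e D} 4 (2017), 387--415; arXiv:1207.6806.

\bibitem{FG} M.~Faux and S.~J.~Gates, Jr., Adinkras: a graphical technology for supersymmetric representation theory, {\em Phys. Rev. D} 71 (2005), 065002.

\bibitem{GJ} W.~Gay and F.~Granha Jeronimo, Asymptotically good quantum locally testable codes, arXiv:2609.20780.

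\bibitem{Gromov} M.~Gromov, Singularities, expanders and topology of maps. Part 2, {\em Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{Hatcher} A.~Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HS} M.~Hausmann and S.~Schwede, Representation-graded Bredon homology of elementary abelian 2-groups, {\em Algebr. Geom. Topol.} 25 (2025), 4321--4340.

\bibitem{HK} J.~Holler and I.~Kriz, On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\mathbb Z/2$, {\em Algebr. Geom. Topol.} 17 (2017), 741--763.

\bibitem{LLZ} A.~Leverrier, V.~Londe and G.~Z\'emor, Towards local testability for quantum coding, {\em Quantum} 6 (2022), 661; arXiv:1911.03069.

\bibitem{MS} J.~Milnor and J.~Stasheff, {\em Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Wood} J.~A.~Wood, Spinor groups and algebraic coding theory, {\em J. Combin. Theory Ser. A} 51 (1989), 277--313.

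\bibitem{Zhang} Y.~X.~Zhang, Adinkras for mathematicians, {\em Trans. Amer. Math. Soc.} 366 (2014); arXiv:1111.6055.
\end{thebibliography}

\end{document}
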